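\documentclass[10pt,leqno]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{plain}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\QQ{\mathbb{Q}}
\newcommand*\RR{\mathbb{R}}
\newcommand*\Ad{\mathbb{A}}
\newcommand*\Ga{\mathbf{\Gamma}}
\newcommand*\SL{\mathrm{SL}_2}
\newcommand*\Spin{\mathrm{Spin}}
\newcommand*\scal[2]{\langle #1\mid #2\rangle}
\newcommand*\Har[1]{\mathcal{H}^{(#1)}}
\newcommand*\cC{\mathcal{C}}
\newcommand*\cH{\mathcal{H}}
\newcommand*\cJ{\mathcal{J}}
\newcommand*\cN{\mathcal{N}}
\newcommand*\cP{\mathcal{P}}
\newcommand*\cR{\mathcal{R}}
\newcommand*\cS{\mathcal{S}}
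\newcommand*\cT{\mathcal{T}}
\newcommand*\cW{\mathcal{W}}
\newcommand*\cX{\mathcal{X}}
\newcommand*\one{\mathbf{1}}
\newcommand*\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Arithmetic progressions of lattice shells\\
that are spherical designs of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $t$, we construct an even lattice in which all the shells with norm
in an infinite arithmetic progression are spherical $t$-designs.
For $t\ge5$ odd, the rank can be taken equal to $8t$.
The proof combines chains of Kneser neighbours with the Siegel--Weil formula.
\end{abstract}

\section*{Introduction}

Let $\Lambda$ be a lattice in $\RR^n$, $n\ge2$, and let
$\Lambda_m=\{x\in\Lambda\mid\scal xx=m\}$ be its \emph{shell} of norm $m>0$.
Write $\Har k(\RR^n)$ for the space of real harmonic polynomials that are
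homogeneous of degree~$k$. A nonempty shell is a \emph{spherical $t$-design}
\cite{DGS} if the condition
\begin{equation*}\tag{$C_k$}
  \sum_{x\in\Lambda_m}P(x)=0\qquad\text{for all }P\in\Har k(\RR^n)
\end{equation*}
holds for $1\le k\le t$. The largest such $t$ is its \emph{strength}.
As shells are antipodal, only even values of $k$ matter.

Pache \cite{Pache} asks, for a given lattice and a given $t$, whether
(1)~the minimal shell, (2)~some shell, or (3)~every shell is a $t$-design.
His examples also show a behaviour lying between (2) and~(3).
The first shell of $\ZZ^7$ has strength~$3$, but all its shells of norm
$m\equiv3\bmod8$ are $5$-designs, and so are all the shells of even norm
of~$\ZZ^4$.

The highest strength we know of in the literature is~$11$.
By a theorem of Venkov \cite{Venkov}, all shells of an extremal even selfdual
lattice of rank divisible by~$24$ are $11$-designs. Bannai and Miezaki
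\cite[\S5]{BM} pose as an open problem whether any shell of any lattice is a
$12$-design. For particular lattices, such questions lead to nonvanishing
problems like Lehmer's conjecture on Ramanujan's function
\cite{Pache,BM,HNT}. For minimal shells, Nossek \cite{Nossek} excludes
$13$-designs in integral lattices of minimum at most~$11$. Higher strengths
have been reached by superposing several rescaled shells with unequal weights;
see \cite{HPV} and the recent work \cite{HNTW}.

We show that the behaviour of $\ZZ^7$ occurs for every strength, and in a rank
which is linear in the strength.

\begin{TheoremA}
Let $t\ge5$ be odd, and let $r\ge t$. There exist an even lattice $\Lambda$ of
rank~$8r$ and positive integers $a$, $b$ such that the shell $\Lambda_{a+bj}$
is a spherical $t$-design for every integer $j\ge0$.
\end{TheoremA}

For example, there is a lattice of rank $104$ in which a positive proportion of
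the shells are $13$-designs. In particular, the problem of Bannai and Miezaki
has a positive answer. Theorem~A follows from a more precise statement, in
which the degrees can be selected at will.

\begin{TheoremB}
Let $r\ge4$, let $N$ be a product of $r$ distinct odd primes, and let $T$ be a
set of even integers $k$ with $2\le k<r$. There exist an even lattice $\Lambda$
of rank~$8r$ and a positive integer $A$ with the following properties.
\begin{enumerate}
\item For every $m\ge1$ prime to $N$, the shell $\Lambda_{Am}$ satisfies
  $(C_k)$ for all $k\in T$. Only finitely many of these shells are empty.
\item The shell $\Lambda_A$ does not satisfy $(C_k)$ for any even $k\notin T$
  with $2\le k<r$.
\end{enumerate}
\end{TheoremB}

To obtain Theorem~A, take $T=\{2,4,\dots,t-1\}$ and $m\equiv1\bmod N$ large.
Claim~(ii) shows moreover that every odd integer $t\ge3$ is the exact strength
of a shell.

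The lattices we construct are not selfdual, and we give no bound for their
determinants. Our results do not decide whether (1) or (3) can hold with
$t\ge12$, and they say nothing about Lehmer's conjecture.

\medbreak
The proof has three steps. First, we cut $\RR^{8r}$ into $r$ blocks of
dimension~$8$, and we follow a chain of Kneser neighbours in each block.
To these chains corresponds a lattice whose relevant shells are disjoint unions
of shells of many auxiliary lattices, all of level~$N$. (The appendix of
\cite{Pache} covers shells of $\ZZ^7$ by shells of other lattices in a similar
spirit.) As in Venkov's method, the infinitely many conditions of Claim~(i)
then become one equation in a finite-dimensional space of modular forms.
This space does not depend on the chains.

Next, we glue the blocks together at a large prime~$\ell$. We show that the
contributions of finitely many closed chains to the equation can then be
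prescribed independently, up to a small error.

Finally, we repeat these closed chains suitable numbers of times, in order to
solve the equation exactly. Each repetition rotates a block, and we control
this rotation only approximately. But a monomial of degree less than $r$ does
not involve all the blocks. This allows us to solve the equation one block at
a time, each block being used for polynomials that are invariant under its own
rotations.

\medbreak
Section~\ref{SectFamily} introduces the auxiliary lattices, and
Section~\ref{SectWalks} the chains. Sections~\ref{SectPoincare}
and~\ref{SectSiegel} contain the results on modular forms.
The construction occupies Sections \ref{SectLoops} to~\ref{SectProof}.

\part{General theory}

\section{A family of lattices and their theta series}\label{SectFamily}

Throughout the paper, $r\ge4$ and $N=p_1\cdots p_r$ are as in Theorem~B.
We set $Q(x)=\frac12\scal xx$. For a lattice $M$ in a rational vector space, we
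write $M^\sharp$ for its dual, $M_{(p)}=M\otimes\ZZ_p$, and
$\widehat M=\prod_pM_{(p)}$. The ring of ad\`eles of $\QQ$ is
$\Ad=\RR\times\Ad_f$. Let
\[
  \Ga=\bigl\{x\in\ZZ^8\cup(\ZZ+\tfrac12)^8\bigm|x_1+\dots+x_8\in2\ZZ\bigr\}
\]
be the even selfdual lattice of rank~$8$, and let $G$ be the special orthogonal
group of $(\QQ^8,Q)$. The group $G^r$ acts on $V=(\QQ^8)^r$, whose factors we
call \emph{blocks}.

For each $i$, choose $e_i,f_i\in\Ga_{(p_i)}=\ZZ_{p_i}^8$, supported on the last
three coordinates, with
\[
  Q(e_i)=Q(f_i)=0,\qquad\scal{e_i}{f_i}=1.
\]
This is possible because $p_i$ is odd. We place $e_i$ and $f_i$ in the $i$th
block, and we let $W_i$ be their orthogonal complement in $\Ga^r_{(p_i)}$.

\begin{Definition}
A \emph{gluing datum} consists of a prime $\ell\nmid2N$ and a vector
$u=(u_1,\dots,u_r)\in\Ga^r$ such that $\ell^2\mid Q(u)$ and $\ell\nmid Q(u_i)$
for all~$i$.
\end{Definition}

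A gluing datum defines the Kneser neighbour \cite{Kneser}
\[
  U=\{x\in\Ga^r\mid\scal xu\equiv0\bmod\ell\}+\ZZ\,u/\ell .
\]
This lattice is even and selfdual. It depends only on $u$ modulo $\ell^2$, and
it agrees with $\Ga^r$ at the primes other than~$\ell$. Let $E\subseteq U$ be
the lattice defined by
\[
  E_{(p_i)}=\ZZ_{p_i}e_i+\ZZ_{p_i}p_if_i+W_i,
  \qquad E_{(p)}=U_{(p)}\quad\text{for }p\nmid N.
\]
It is even, of determinant $N^2$ and of level~$N$.

Let $K_i=\prod_pK_{i,p}$ be the open subgroup of
$\prod_p\mathrm{SO}(\Ga_{(p)})$ defined by two conditions:
$K_{i,p_i}$ preserves the line spanned by $e_i$ modulo $p_i$, and $K_{i,\ell}$
fixes $u_i$ modulo~$\ell^2$. Then $K_1\times\dots\times K_r$ preserves
$\widehat E$. The space
\[
  Y_i=G(\QQ)\backslash G(\Ad)/K_i
\]
is compact, and $G(\RR)$ acts on it on the right, with open orbits.
We write $[g]$ for the class of $g$, and $o=[1]$.
To $y=([g_1],\dots,[g_r])\in Y_1\times\dots\times Y_r$ we attach the lattice
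\[
  E(y)=g_\infty^{-1}\bigl(V\cap g_f\widehat E\bigr)\subseteq\RR^{8r},
  \qquad g=(g_1,\dots,g_r)=(g_\infty,g_f).
\]
It is well defined and belongs to the genus of~$E$.

From now on, $k$ denotes an even integer with $2\le k<r$. We set
$\Har k=\Har k(\RR^{8r})$ and $\kappa=4r+k$. Let $\cC_k$ be the real vector
space of cusp forms of weight $\kappa$ for $\Gamma_0(N)$ with real Fourier
coefficients. For $P\in\Har k$, the theta series
\[
  \Theta_{E(y),P}(z)=\sum_{x\in E(y)}P(x)\exp\bigl(2\pi iQ(x)z\bigr)
\]
lies in $\cC_k$; see \cite[Chap.~10]{Iwaniec}. Hence
$P\mapsto\Theta_{E(y),P}$ is an element $\Theta(y)$ of
\[
  \cS=\bigoplus_k\mathrm{Hom}\bigl(\Har k,\cC_k\bigr).
\]
The space $\cS$ is finite-dimensional and \emph{does not depend on the gluing
datum}. The group $G(\RR)^r$ acts on it on the right by
$(Sh)(P)=S(P\circ h^{-1})$, and we fix an invariant norm on~$\cS$.

The map $y\mapsto\Theta(y)$ is continuous. For finite measures $\mu_i$ on
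$Y_i$, let $\Theta(\mu_1,\dots,\mu_r)$ be its integral against
$\mu_1\otimes\dots\otimes\mu_r$. This expression is multilinear, and
\begin{equation}\label{Equivariance}
  \Theta(\mu_1h_1,\dots,\mu_rh_r)=\Theta(\mu_1,\dots,\mu_r)\,h
  \qquad\text{for }h=(h_1,\dots,h_r)\in G(\RR)^r.
\end{equation}

\section{Walks and shells}\label{SectWalks}

Let $a_i\in G(\QQ_{p_i})\subseteq G(\Ad)$ be the element which sends $e_i$ to
$p_i^{-1}e_i$, sends $f_i$ to $p_if_i$, and fixes their orthogonal complement.

\begin{Definition}
A \emph{walk} of length $n\ge1$ in $Y_i$ is a sequence $\pi=(y_0,\dots,y_n)$ in
which each pair $(y_j,y_{j+1})$ is of the form $([x],[xa_i])$. We also write
$\pi$ for the measure $\sum_{0\le j<n}\delta_{y_j}$.
A \emph{loop} is a walk with $y_0=o$, together with an element $h\in G(\RR)$,
its \emph{holonomy}, such that $y_n=oh$.
A measure on $Y_i$ is \emph{invariant} if it is the image of a finite positive
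measure on $G(\QQ)\backslash G(\Ad)$ invariant under right translation
by~$a_i$.
\end{Definition}

The translate of a walk by an element of $G(\RR)$ is again a walk.
The three lemmas of this section concern one block, so we omit the index $i$ in
them. For $w\in\QQ_p^8$ orthogonal to $e$ and $f$, we use the Eichler
transformation $T_w\in G(\QQ_p)$ given by
\[
  T_we=e+w-Q(w)f,\qquad T_wf=f,\qquad T_wx=x-\scal xwf\quad(x\perp e,f).
\]
It satisfies $aT_wa^{-1}=T_{pw}$, and $T_{pw}\in K_p$ when $w\in\Ga_{(p)}$.

\begin{Lemma}\label{Straight}
For every walk $(y_0,\dots,y_n)$ with $y_0=o$, there exists $g\in K_p$ such
that $y_j=[ga^j]$ for $0\le j\le n$.
\end{Lemma}

\begin{proof}
Suppose that $g$ works for $y_0,\dots,y_n$, and consider one more step.
Since $a$ commutes with the factors of $K$ away from $p$, we have
$y_{n+1}=[ga^ng'a]$ for some $g'\in K_p$. The vector $g'e$ is isotropic and
spans the same line as $e$ modulo~$p$. It is therefore a unit multiple of
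$T_{pw}e$, for some $w\in\Ga_{(p)}$ orthogonal to $e$ and~$f$.
The element $g''=T_{pw}^{-1}g'$ of $K_p$ preserves $\ZZ_pe$, so it preserves
\[
  a\Ga_{(p)}=\ZZ_pp^{-1}e+\{x\in\Ga_{(p)}\mid\scal xe\equiv0\bmod p\}.
\]
Thus $a^{-1}g''a\in K_p$, and
$y_{n+1}=[ga^nT_{pw}a]=[gT_{p^{n+1}w}\,a^{n+1}]$. For $j\le n$, we have
$[gT_{p^{n+1}w}\,a^j]=[ga^jT_{p^{n+1-j}w}]=y_j$.
So $gT_{p^{n+1}w}$ works for $y_0,\dots,y_{n+1}$.
\end{proof}

\begin{Proposition}\label{Union}
For each $i$, let $(y_{i,0},\dots,y_{i,n_i})$ be a walk in $Y_i$ starting
at~$o$. Then the lattices $E(y_{1,j_1},\dots,y_{r,j_r})$ are contained in~$V$.
Moreover, there exists a lattice $L\subseteq V$ such that, for every $m\ge1$
prime to $N$, we have a disjoint union
\[
  L_{2m/N}=\bigsqcup_{0\le j_1<n_1,\ \dots,\ 0\le j_r<n_r}
     \bigl(E(y_{1,j_1},\dots,y_{r,j_r})^\sharp\bigr)_{2m/N}.
\]
\end{Proposition}

\begin{proof}
By Lemma~\ref{Straight}, we have $y_{i,j}=[g_ia_i^j]$ with $g_i\in K_{i,p_i}$.
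These representatives have trivial real component, which gives the first claim.
The lattice $E(y_{1,j_1},\dots,y_{r,j_r})^\sharp$ agrees with $U$ at the primes
not dividing~$N$. At $p=p_i$, it is equal to $g_iM_{i,j_i}$, where
\[
  M_{i,j}=\ZZ_pp^{-j-1}e_i+\ZZ_pp^jf_i+W_i .
\]
Let $L$ be the lattice which agrees with $U$ at the primes not dividing $N$,
and which is equal at $p=p_i$ to $g_iM_i$, where
$M_i=\ZZ_pp^{-n_i}e_i+\ZZ_pf_i+W_i$.
Then $M_{i,j}\subseteq M_i$ for $0\le j<n_i$.

Let $x=\xi e_i+\eta f_i+w\in M_i$, and suppose that $Q(x)=\xi\eta+Q(w)$ is equal
to $m/N$. Then $v_p(\xi)+v_p(\eta)=-1$. Hence $0\le v_p(\eta)<n_i$, and
$x\in M_{i,j}$ if and only if $j=v_p(\eta)$. Applying this at each $p_i$ gives
the disjoint union.
\end{proof}

We now show that there are many loops.

\begin{Lemma}\label{Connect}
Let $\Omega$ be a neighbourhood of $1$ in $G(\RR)$. There exists $n_0$ such
that, for all $y,y'\in Y$, some walk of length at most $n_0$ goes from $y$ to a
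point of $y'\Omega$.
\end{Lemma}

\begin{proof}
Let $X=G(\QQ)\backslash G(\Ad)$, and let $K'$ be the centraliser of $a$ in~$K$.
At every prime, $K'$ contains the integral diagonal torus of a hyperbolic
plane: at $p$ take the plane of $e$ and $f$, and at $\ell$ a plane orthogonal
to the gluing vector. So the spinor norm of $K'$ contains $\widehat\ZZ^\times$.

We claim that a function $F\in L^2(X)$ invariant under $a$ and $K'$ is
constant. The $T_w$ are contracted by conjugation by $a$, and their analogues
with $e$ and $f$ exchanged are contracted by $a^{-1}$. By Mautner's lemma, they
all fix~$F$. They generate the image of $\Spin(\QQ_p)$ in $G(\QQ_p)$
\cite{Eichler}, which is normal in $G(\Ad)$. By strong approximation,
$\Spin(\QQ)\Spin(\QQ_p)$ is dense in $\Spin(\Ad)$ \cite[Thm.~7.12]{PR}.
So a continuous function on $X$ invariant under $\Spin(\QQ_p)$ is invariant
under $\Spin(\Ad)$, and by convolution the same holds in $L^2(X)$.
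Thus $F$ factors through the spinor norm
$G(\Ad)\to\Ad_f^\times/\Ad_f^{\times2}$. The spinor norm of $G(\QQ)$ contains
$\QQ_{>0}$, and $\Ad_f^\times=\QQ_{>0}\widehat\ZZ^\times$. The claim follows.

Let $O\subseteq X$ be the preimage of a nonempty open subset of~$Y$.
The set $\bigcup_{j\ge1}Oa^j$ is invariant under $K'$, and under $a$ up to a
null set, so it has full measure. Therefore any two nonempty open subsets of
$Y$ are joined by a walk. Choose a symmetric open neighbourhood $\Omega_1$ of
$1$ with $\Omega_1^4\subseteq\Omega$. Cover $Y$ by finitely many sets of the
form $y\Omega_1$, and fix one walk for each ordered pair of these sets.
Translates of these finitely many walks have the required property.
\end{proof}

The next lemma is a version of the approximation of invariant measures by
periodic orbits; compare \cite{Sigmund}.

\begin{Lemma}\label{Approx}
Let $\mu$ be an invariant probability measure on $Y$, and let $h\in G(\RR)$.
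There is a sequence of loops whose holonomies tend to $h$, and whose measures,
divided by their lengths, tend weakly to~$\mu$.
\end{Lemma}

\begin{proof}
Let $F:Y\to\RR^d$ be continuous, and let $\epsilon>0$. Choose a neighbourhood
$\Omega$ of $1$, as small as desired, such that translation by $\Omega$ changes
$F$ by less than~$\epsilon$. Let $n_0$ be as in Lemma~\ref{Connect}, and let
$n>n_0/\epsilon$. The function $x\mapsto\frac1n\sum_{j<n}F([xa^j])$ has
integral $\int F\,d\mu$ against an invariant lift of~$\mu$. So its average over
some finite list $x_1,\dots,x_M$ is within $\epsilon$ of $\int F\,d\mu$.

Starting from $o$, go to a point of $[x_1]\Omega$ by Lemma~\ref{Connect}, and
follow the corresponding translate of the walk $([x_1a^j])_{0\le j\le n}$.
Go next to a point of $[x_2]\Omega$, and so on. Finish by going to a point of
$oh\Omega$. The connecting walks make up a proportion at most $2\epsilon$ of
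this loop. So the average of $F$ along it is $\int F\,d\mu+O(\epsilon)$, and its
holonomy lies in $h\Omega$.
\end{proof}

\section{Poincar\'e series}\label{SectPoincare}

Let $\cR$ be a set of representatives for
$\{\pm\mat1*01\}\backslash\SL(\ZZ)$. For $\gamma=\mat abcd$, let $\chi(\gamma)$
be the product of the numbers $1/p_i$ such that $p_i\nmid c$.
For $m\ge1$, define
\[
  \cP_{k,m}(z)=\sum_{\gamma\in\cR}\chi(\gamma)(cz+d)^{-\kappa}
      \exp(2\pi im\,\gamma z),
  \qquad
  Z_{k,m}=\sum_{j\in\ZZ\setminus\{0\}}j^k\,\cP_{k,j^2m}.
\]
The double series converges absolutely, being dominated by a multiple of
$\sum_\gamma(\Im\gamma z)^{2r-1/2}$. Since $\chi$ is right invariant under
$\Gamma_0(N)$, the Poincar\'e series $\cP_{k,m}$ is a cusp form for this group.
Changing the signs of $b$ and $c$ shows that its Fourier coefficients are real.
So $\cP_{k,m}$ and $Z_{k,m}$ lie in~$\cC_k$.

\begin{Lemma}\label{Span}
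The forms $Z_{k,m}$, $m\ge1$, span $\cC_k$.
\end{Lemma}

\begin{proof}
Let $F$ be a cusp form of weight $\kappa$ for $\Gamma_0(N)$, orthogonal to all
the $Z_{k,m}$ for the Petersson product. It suffices to show that $F=0$.

For $x\in\mathbb P^1(\ZZ/N\ZZ)$, set $F_x=F|_\kappa\delta$, where
$\delta\in\SL(\ZZ)$ has bottom row~$x$. Let $M(x,x')$ be the product of the
numbers $1/p_i$ such that $x\ne x'$ modulo $p_i$, and set
$\widetilde F_{x'}=\sum_xM(x,x')F_x$. We have
$\widetilde F_{x'}|_\kappa\delta=\widetilde F_{x'\delta}$. In particular
\[
  \widetilde F_{(0:1)}
  =\sum_{\delta\in\Gamma_0(N)\backslash\SL(\ZZ)}\chi(\delta^{-1})\,F|_\kappa\delta
  =\sum_{m\ge1}b(m)\exp(2\pi imz),
\]
and $b(m)=O(m^{\kappa/2})$ by Hecke's bound. The usual unfolding
\cite[Chap.~3]{Iwaniec} shows that the Petersson product of $F$ and $\cP_{k,m}$
is a nonzero constant times $b'(m):=m^{1-\kappa}b(m)$. So
\[
  \sum_{j\ge1}j^k\,b'(j^2m)=0\qquad\text{for all }m\ge1.
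\]
The general term is $O(j^{2-4r})$, so M\"obius inversion applies and gives
$b'(m)=0$. Thus $\widetilde F_{(0:1)}=0$, and then $\widetilde F_{x'}=0$ for
all~$x'$. The matrix $M$ is the tensor product of $r$ matrices having $1$ on the
diagonal and $1/p_i$ elsewhere. These are positive definite, so $F_x=0$ for
all~$x$.
\end{proof}

\begin{Definition}
A vector $v\in\RR^{8r}$ is \emph{admissible} if $Q(v)$ is an integer and the
component of $v$ in each block is nonzero. We then define $Z(v)\in\cS$ by
$Z(v)(P)=P(v)\,Z_{k,Q(v)}$ for $P\in\Har k$.
\end{Definition}

\begin{Lemma}\label{Cone}
Every element of $\cS$ is a nonempty finite sum $\sum_\alpha c_\alpha
Z(v_\alpha)$, with $c_\alpha>0$ and $v_\alpha$ admissible.
\end{Lemma}

\begin{proof}
These sums form a convex cone. If it is not the whole of $\cS$, some nonzero
linear form $\lambda$ is nonnegative on it. View $\lambda$ as a family of linear
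maps $\lambda_k:\cC_k\to\Har k$, so that
\[
  \lambda(Z(v))=\sum_k\lambda_k(Z_{k,m})(v)\qquad\text{when }Q(v)=m.
\]
The right side is a polynomial in~$v$. By density, it is nonnegative on the
sphere $Q(v)=m$. Its mean on this sphere is zero, so it vanishes there.
Hence $\lambda_k(Z_{k,m})=0$ for all $k$ and $m$, and $\lambda=0$ by
Lemma~\ref{Span}, a contradiction.
\end{proof}

\section{Averages of theta series}\label{SectSiegel}

The following proposition is the main analytic step. The link between averages
of harmonic theta series and Poincar\'e series is familiar from the basis
problem \cite{Waldspurger}. The limit $\ell\to\infty$ is akin to the
equidistribution of Kneser neighbours \cite{Chenevier}, except that here we
have to average over each block separately.

\begin{Proposition}\label{Limit}
Let $v_1,\dots,v_M$ be admissible vectors. For each large prime $\ell$, one can
choose a gluing datum $(\ell,u)$ and invariant probability measures
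$\mu_{i,\alpha}$ on $Y_i$, for $1\le i\le r$ and $1\le\alpha\le M$, such that
\[
  \lim_{\ell\to\infty}\Theta(\mu_{1,\alpha_1},\dots,\mu_{r,\alpha_r})=
  \begin{cases}
    Z(v_\alpha)&\text{if }\alpha_1=\dots=\alpha_r=\alpha,\\
    0&\text{if the $\alpha_i$ are not all equal.}
  \end{cases}
\]
\end{Proposition}

We first recall the Siegel--Weil formula. Let $\psi$ be the character of
$\Ad/\QQ$ with $\psi_\infty(x)=\exp(2\pi ix)$. Let $\omega$ be the Weil
representation of $\SL(\Ad)$ on the Schwartz--Bruhat functions on~$\Ad^8$.
Thus $\mat1b01$ acts by multiplication by $\psi(bQ(x))$, and $\mat01{-1}0$ acts
by the Fourier transform with kernel $\psi(\scal xy)$.
Let $w\in\QQ^8$ be nonzero, and let $G_w$ be its stabiliser. Then
\begin{equation}\label{SW}
  \int_{G_w(\QQ)\backslash G_w(\Ad)}\ \sum_{x\in\QQ^8}
      \bigl(\omega(\sigma)\varphi\bigr)(h^{-1}x)\,dh
  =\sum_{\gamma\in\cR}\ \sum_{x\in\QQ w}
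      \bigl(\omega(\gamma\sigma)\varphi\bigr)(x)
\end{equation}
for $\sigma\in\SL(\Ad)$, where $dh$ has total mass~$1$.

We need this only when the real component of $\varphi$ is a polynomial times
$\exp(-2\pi Q)$. Such a $\varphi$ is a finite sum of products
$\varphi_1\otimes\varphi_2$ along $\QQ w\oplus w^\perp$. As $w^\perp$ is
definite of dimension $7>4$, Weil's theorem \cite[Th\'eor\`eme~5]{Weil} states
that the average of the theta series of $\varphi_2$ is the absolutely
convergent Eisenstein series
$\sum_\gamma(\omega(\gamma\sigma)\varphi_2)(0)$ on the metaplectic group.
(The orthogonal and special orthogonal groups give the same average, since they
have the same orbits on vectors, locally and globally.) Multiplying by the theta
series of $\varphi_1$, which is left invariant under $\SL(\QQ)$, we
get~\eqref{SW}.

\begin{proof}[Proof of Proposition~\ref{Limit}]
\emph{Step 1: the choices.}
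Let $v_{i,\alpha}$ be the component of $v_\alpha$ in the $i$th block.
Set $\beta_{i,\alpha}=Q(v_{i,\alpha})>0$ and $B=\lfloor\log\ell\rfloor$. Define
\[
  \xi_i=\sum_{\alpha=1}^M\lfloor B^2\beta_{i,\alpha}\rfloor B^{-2\alpha-2}
  \quad(i<r),\qquad \xi_r=-\xi_1-\dots-\xi_{r-1}.
\]
Then $B^{2\alpha}\xi_i\equiv\beta_{i,\alpha}+O(B^{-2})\bmod1$. For $i=r$, this
uses that $\sum_i\beta_{i,\alpha}$ is an integer. Choose integers
$A_i=\ell^2\xi_i+O(1)$, prime to $\ell$ and of sum zero.

By Lagrange's theorem, every positive integer is the value of $Q$ at a vector
of the form $(x_1,x_2,x_3,x_4,1,0,0,0)\in\ZZ^8$. Such a vector is primitive in
$\Ga$, and it is orthogonal to $e_i$ and~$f_i$. Choose $u_i\in\Ga$ with
$Q(u_i)\equiv A_i\bmod\ell^2$; this defines the gluing datum.
Since $B^{2M}=o(\ell^2)$, we can also choose vectors $w_{i,\alpha}$ of the form
above with
\[
  Q(w_{i,\alpha})\equiv B^{2\alpha}Q(u_i)\bmod\ell^2,
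  \qquad Q(w_{i,\alpha})/\ell^2\longrightarrow\beta_{i,\alpha}.
\]

Define $g_{i,\alpha}\in G(\Ad)$ as follows. Its real component sends the
direction of $v_{i,\alpha}$ to that of $w_{i,\alpha}$. Its component at $\ell$
lies in $\mathrm{SO}(\Ga_{(\ell)})$ and sends $u_i$ to a vector congruent to
$B^{-\alpha}w_{i,\alpha}$ modulo~$\ell^2$. Such an element exists by Hensel's
lemma and Witt's theorem, because $Q(u_i)$ is an $\ell$-adic unit.
The other components are trivial.

Let $\mu_{i,\alpha}$ be the image of the probability measure on
$G_w(\QQ)\backslash G_w(\Ad)$, where $w=w_{i,\alpha}$, under
$h\mapsto[hg_{i,\alpha}]$. It is invariant, because $a_i$ fixes $w$ and commutes
with~$g_{i,\alpha}$.

\smallskip
\emph{Step 2: the expansion.}
Fix $\alpha_1,\dots,\alpha_r$, a polynomial $P\in\Har k$, and a point $z$ of the
upper half-plane. As $\cS$ is finite-dimensional, it suffices to prove
convergence after evaluation at $P$ and~$z$. The constants $C,\delta>0$ below do
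not depend on~$\ell$. Write
\[
  w_i=w_{i,\alpha_i},\qquad g=(g_{i,\alpha_i})_i,\qquad u'=g_\ell u,\qquad
  D=\QQ w_1\oplus\dots\oplus\QQ w_r .
\]
Let $\varphi$ be the function on $V\otimes\Ad$ with finite component
$\one_{g_f\widehat E}$ and real component
$P(g_\infty^{-1}x)\exp(-2\pi Q(x))$. Let $\sigma\in\SL(\RR)$ be the upper
triangular matrix with positive diagonal that sends $\sqrt{-1}$ to~$z$.
Applying \eqref{SW} in each block, we obtain
\begin{multline}\label{Expansion}
  (\Im z)^{\kappa/2}\,\Theta(\mu_{1,\alpha_1},\dots,\mu_{r,\alpha_r})(P)(z)\\
  =\sum_{\gamma_1,\dots,\gamma_r\in\cR}\ \sum_{x\in D}
   \Bigl(\bigl(\omega(\gamma_1\sigma)\otimes\dots\otimes
       \omega(\gamma_r\sigma)\bigr)\varphi\Bigr)(x).
\end{multline}
For $\gamma=\mat abcd\in\cR$, set $y_\gamma=\Im\gamma z$. These numbers are
bounded, and $\sum_\gamma y_\gamma^{3/2}<\infty$. We now describe the action of
$\gamma$ at each place.

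\emph{At infinity.} The function $\varphi_\infty$ is a linear combination, with
bounded coefficients, of products over the blocks of functions
$\phi=(\text{monomial of degree}\le k)\cdot\exp(-2\pi Q)$. These functions $\phi$
span a finite-dimensional space stable under $\mathrm{SO}(2)$. So the Iwasawa
decomposition of $\gamma\sigma$ gives
\begin{equation}\label{Real}
  \bigl|(\omega(\gamma\sigma)\phi)(x)\bigr|
  \le Cy_\gamma^2\exp\bigl(-\pi y_\gamma Q(x)\bigr),\qquad x\in\RR^8 .
\end{equation}

\emph{At $p\ne\ell$.} The function $\varphi_p$ is a product over the blocks.
If $p\ne p_i$, its $i$th factor is $\one_{\Ga_{(p)}}$, which is fixed by
$\SL(\ZZ_p)$. If $p=p_i$, its $i$th factor is the product of such a fixed
function on $\{e_i,f_i\}^\perp$ with the indicator function of
$\ZZ_pe_i+\ZZ_ppf_i$. The transform of this indicator function by $\gamma$ takes
at the origin the value $1$ if $p\mid c$, and the value $1/p$ if $p\nmid c$.
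Recall that $w_i$ is orthogonal to $e_i$ and~$f_i$. So, on $\QQ w_i$, the
transform of the $i$th factor is $\one_{\Ga_{(p)}}$ multiplied by $1$ or by
$1/p$ accordingly.

\emph{At $\ell$.} For $\xi,\eta\in\QQ_\ell^8$, set
$\phi_{\xi,\eta}(x)=\one_{\Ga_{(\ell)}}(x-\xi)\,\psi_\ell(\scal x\eta)$.
The definition of $U$ gives
\[
  \varphi_\ell=\frac1\ell\sum_{s,s'\bmod\ell}\
     \bigotimes_{i=1}^r\phi_{su'_i/\ell,\ s'u'_i/\ell}.
\]
Up to constants of modulus $1$, the matrices $\mat1101$ and $\mat01{-1}0$ send
$\phi_{\xi,\eta}$ to $\phi_{\xi,\eta+\xi}$ and $\phi_{-\eta,\xi}$ respectively.
Hence $|\omega(\gamma)\phi_{\xi,\eta}|$ is the indicator function of
$\Ga_{(\ell)}+d\xi+c\eta$.

Consider the term of index $(s,s')$, and let $(c_i,d_i)$ be the bottom row
of~$\gamma_i$. Since $w_i$ is primitive, the only vectors of $\QQ w_i$ that
contribute are the $jw_i/\ell$ with $j\in\ZZ$ and
$B^{\alpha_i}j\equiv d_is+c_is'\bmod\ell$. Also, $Q(w_i/\ell)$ is bounded below.
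So the contribution of $(\gamma_1,\dots,\gamma_r)$ to \eqref{Expansion} is at
most
\begin{equation}\label{Bound}
  \frac C\ell\sum_{s,s'\bmod\ell}\ \prod_{i=1}^rF_i(\gamma_i,\,d_is+c_is')
\end{equation}
in absolute value, where
\[
  F_i(\gamma,\nu)=y_\gamma^2\sum_{B^{\alpha_i}j\equiv\nu\bmod\ell}
     \exp(-\delta y_\gamma j^2),
  \qquad\text{and hence}\qquad
  \sum_{\nu\bmod\ell}F_i(\gamma,\nu)\le Cy_\gamma^{3/2}.
\]

\emph{Step 3: the $\gamma_i$ are not all equal.}
Suppose first that two of the points $(c_i:d_i)$ are distinct in
$\mathbb P^1(\ZZ/\ell\ZZ)$. Then the map
$(s,s')\mapsto(d_is+c_is')_i$ is injective, so \eqref{Bound} is
$O(\ell^{-1}\prod_iy_{\gamma_i}^{3/2})$. These terms contribute $O(1/\ell)$ in
total.

Otherwise, the fibres of this map have at most $\ell$ elements, so
\eqref{Bound} is $O(\prod_iy_{\gamma_i}^{3/2})$. But now some
$c_id_j-c_jd_i$ is a nonzero multiple of $\ell$, so $|c_i|+|d_i|\ge\sqrt\ell$
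for some~$i$. The total is bounded by the tail of a convergent series, and tends
to~$0$.

\smallskip
\emph{Step 4: the $\gamma_i$ are all equal.}
The diagonal action of $\gamma$ is the Weil representation of~$V$.
It fixes $\varphi_\ell$, because $g_\ell U_{(\ell)}$ is selfdual.
Since $P$ is harmonic, $\varphi_\infty$ has weight $\kappa$ under
$\mathrm{SO}(2)$. The primes $p_i$ produce the factor $\chi(\gamma)$.
So the diagonal terms of \eqref{Expansion}, divided by $(\Im z)^{\kappa/2}$, add
up to
\begin{equation}\label{Diagonal}
  \sum_{x\in D\cap g_f\widehat U,\ x\ne0}P(g_\infty^{-1}x)\,\cP_{k,Q(x)}(z).
\end{equation}
Each $x$ in this sum has the form $(j_1w_1,\dots,j_rw_r)/\ell$, with
$j\in\ZZ^r\setminus\{0\}$ and
\[
  B^{\alpha_1}j_1\equiv\dots\equiv B^{\alpha_r}j_r\bmod\ell .
\]
By \eqref{Real}, the term of index $j$ is at most
$C\sum_\gamma y_\gamma^{2r}\exp(-\delta y_\gamma|j|^2)$. This is summable
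over~$j$, so we may pass to the limit term by term.

For $j$ fixed and $\ell$ large, the congruences are equalities, and $B>|j|$.
If the $\alpha_i$ are not all equal, this forces $j=0$, so the limit
of~\eqref{Diagonal} is~$0$. If they are all equal to $\alpha$, it forces
$j_1=\dots=j_r$. In this case the vector $x_0=(w_1,\dots,w_r)/\ell$ does lie in
$g_f\widehat U$, because $\ell x_0\equiv B^\alpha u'\bmod\ell^2$.
Moreover $g_\infty^{-1}x_0$ tends to $v_\alpha$, so the integer $Q(x_0)$ is
eventually equal to $Q(v_\alpha)$. The limit of \eqref{Diagonal} is therefore
$P(v_\alpha)Z_{k,Q(v_\alpha)}(z)$.
\end{proof}

\part{Construction of the lattices}

\section{Loops with prescribed theta series}\label{SectLoops}

We fix a bi-invariant Riemannian distance on $G(\RR)$.

\begin{Proposition}\label{Array}
Let $\cJ_1,\dots,\cJ_r$ be nonempty finite sets, and let
$S:\cJ_1\times\dots\times\cJ_r\to\cS$ be any map. Let $h_{i,J}\in G(\RR)$ for
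$J\in\cJ_i$, and let $\epsilon>0$. There exist a gluing datum, numbers
$\rho_{i,J}>0$, and loops $\lambda_{i,J}$ in $Y_i$ with holonomy at distance less
than $\epsilon/2$ from $h_{i,J}$, such that
\[
  \left\|\frac{\Theta(\lambda_{1,J_1},\dots,\lambda_{r,J_r})}
              {\rho_{1,J_1}\cdots\rho_{r,J_r}}-S(J_1,\dots,J_r)\right\|<\epsilon
  \qquad\text{for all }J_1,\dots,J_r.
\]
\end{Proposition}

\begin{proof}
For each $\mathbf J=(J_1,\dots,J_r)$, use Lemma~\ref{Cone} to write
$S(\mathbf J)=\sum_{\alpha\in I(\mathbf J)}c_\alpha Z(v_\alpha)$, where the index
sets $I(\mathbf J)$ are nonempty and pairwise disjoint. Apply
Proposition~\ref{Limit} to the list of all the $v_\alpha$, and define the
invariant measures
\[
  \nu_{i,J}=\sum_{\mathbf J:\ J_i=J}\ \sum_{\alpha\in I(\mathbf J)}
      c_\alpha^{1/r}\mu_{i,\alpha}.
\]
An index $\alpha$ occurs in all of $\nu_{1,J_1},\dots,\nu_{r,J_r}$ if and only if
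$\alpha\in I(\mathbf J)$. Hence
$\Theta(\nu_{1,J_1},\dots,\nu_{r,J_r})$ tends to $S(\mathbf J)$ as
$\ell\to\infty$. Fix $\ell$ such that all the errors are less than $\epsilon/2$.
By Lemma~\ref{Approx}, each $\nu_{i,J}$ is a weak limit of positive multiples of
loops whose holonomies tend to $h_{i,J}$. We conclude by the continuity of
$y\mapsto\Theta(y)$.
\end{proof}

\section{Exact cancellation}\label{SectExact}

Let $T$ be as in Theorem~B. Set $\cH_0=\bigoplus_{k\notin T}\Har k$ and
$\cH^T=\bigoplus_{k\in T}\Har k$. Let $R_i$ be the operator that averages a
polynomial over the rotations of the $i$th block. The $R_i$ are commuting
projections. They preserve each $\Har k$, and they preserve rationality of
coefficients. A monomial of degree less than $r$ misses some block, so it is
killed by $(1-R_1)\cdots(1-R_r)$. Therefore
\[
  \cH^T=\cH_1\oplus\dots\oplus\cH_r,
  \qquad\text{where }\cH_i=(1-R_1)\cdots(1-R_{i-1})R_i\,\cH^T .
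\]
Correspondingly, $\cS=\cS_0\oplus\cS_1\oplus\dots\oplus\cS_r$, where $\cS_i$
consists of the maps that vanish on $\cH_j$ for $j\ne i$. We write $\Theta_i$
for the component of $\Theta$ in~$\cS_i$. Each $\cS_i$ is stable under
$G(\RR)^r$. For $i\ge1$, \emph{the $i$th factor of $G(\RR)^r$ acts trivially
on}~$\cS_i$.

\begin{Proposition}\label{Exact}
Let $S_0\in\cS_0$ and $\eta>0$. There exist a gluing datum, a number $\rho>0$,
and walks $\pi_i$ in $Y_i$ starting at $o$, such that
\[
  \Theta(\pi_1,\dots,\pi_r)\in\cS_0
  \qquad\text{and}\qquad
  \bigl\|\rho^{-1}\Theta(\pi_1,\dots,\pi_r)-S_0\bigr\|<\eta.
\]
\end{Proposition}

The proof passes from an approximate solution to an exact one by convexity,
a principle already used for designs by Seymour and Zaslavsky \cite{SZ}.

\begin{proof}
\emph{Step 1: the alphabets.}
Comparing volumes shows that there is an integer $s$ such that, for every
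$\epsilon>0$, the ball of radius $\epsilon$ around $1$ in $G(\RR)$ is covered by
$s$ open balls of radius~$\epsilon/2$. Let $\cN$ be a set with $s$ elements.

We define finite sets $\cJ_1,\dots,\cJ_r$ successively. Let $\cW_i$ be the
vector space of maps $\cJ_1\times\dots\times\cJ_{i-1}\to\cS_i$; thus
$\cW_1=\cS_1$. Choose a basis of $\cW_i$, let $\cT_i$ be the set of the basis
vectors and their opposites, and set $\cJ_i=\cN\sqcup\cT_i$. For $J\in\cJ_i$,
define $b_{i,J}\in\cW_i$ by $b_{i,J}=0$ if $J\in\cN$, and $b_{i,J}=J$ if
$J\in\cT_i$. Set
\[
  S(J_1,\dots,J_r)=S_0+\sum_{i=1}^rb_{i,J_i}(J_1,\dots,J_{i-1}).
\]
The component of $S(J_1,\dots,J_r)$ in $\cS_i$ does not depend on
$J_{i+1},\dots,J_r$. The constants implied by $O(\cdot)$ below depend only on
the data chosen so far.

Now let $\epsilon>0$ be small. Let $c_J$, $J\in\cN$, be the centres of a
covering as above. Apply Proposition~\ref{Array} to $S$, with
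$h_{i,J}=c_J^{-1}$ for $J\in\cN$ and $h_{i,J}=1$ for $J\in\cT_i$.
The loops indexed by $\cN$ will keep the rotations small, and those indexed by
$\cT_i$ will cancel the errors.

\smallskip
\emph{Step 2: words.}
A nonempty word $J(1)\cdots J(n)$ in the alphabet $\cJ_i$ defines a walk $\pi$
starting at~$o$: follow the corresponding loops in turn, translating each so
that it begins where the previous one ends. As a measure,
\[
  \pi=\sum_{j=1}^n\lambda_{i,J(j)}\,g_j,
\]
where $g_1=1$, and $g_{j+1}=hg_j$ with $h$ the holonomy of $\lambda_{i,J(j)}$.
Give the letter $J$ the \emph{weight} $\rho_{i,J}$, and let $\rho(\pi)$ be the
total weight of the word. We call $\pi$ \emph{steady} if the letters at the
positions $j$ with $\mathrm{dist}(g_j,1)\ge\epsilon$ have total weight
$O(\epsilon)\rho(\pi)$.

There are arbitrarily long words in the letters of $\cN$ for which
$\mathrm{dist}(g_j,1)<\epsilon$ for all~$j$. Indeed, if this holds for $g_j$,
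choose $J(j)\in\cN$ with $\mathrm{dist}(g_j,c_{J(j)})<\epsilon/2$; then it holds
for $g_{j+1}$.

Let $1\le i\le r$, and let $\pi_{i+1},\dots,\pi_r$ be steady. For $J\in\cJ_i$,
define $b'_J\in\cW_i$ by
\[
  b'_J(J_1,\dots,J_{i-1})=
  \frac{\Theta_i(\lambda_{1,J_1},\dots,\lambda_{i-1,J_{i-1}},
        \lambda_{i,J},\pi_{i+1},\dots,\pi_r)}
       {\rho_{1,J_1}\cdots\rho_{i-1,J_{i-1}}\,\rho_{i,J}\,
        \rho(\pi_{i+1})\cdots\rho(\pi_r)}.
\]
Expand $\pi_{i+1},\dots,\pi_r$ into their letters. By \eqref{Equivariance} and
Proposition~\ref{Array}, the right side is a convex combination of vectors
$\bigl(b_{i,J}(J_1,\dots,J_{i-1})+O(\epsilon)\bigr)h$ with $h\in G(\RR)^r$.
Apart from terms of total coefficient $O(\epsilon)$, every component of $h$ is
within $\epsilon$ of~$1$. Hence
\begin{equation}\label{Close}
  b'_J=b_{i,J}+O(\epsilon).
\end{equation}
The same argument shows that, if $\pi_1,\dots,\pi_r$ are all steady, then
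\begin{equation}\label{CloseZero}
  \frac{\Theta_0(\pi_1,\dots,\pi_r)}{\rho(\pi_1)\cdots\rho(\pi_r)}
  =S_0+O(\epsilon).
\end{equation}

\emph{Step 3: the choice of the words.}
We construct steady walks $\pi_r,\pi_{r-1},\dots,\pi_1$, in this order, such
that
\begin{equation}\label{Goal}
  \Theta_i(\lambda_{1,J_1},\dots,\lambda_{i-1,J_{i-1}},\pi_i,\dots,\pi_r)=0
  \qquad\text{for all }J_1,\dots,J_{i-1}.
\end{equation}
Suppose that $\pi_{i+1},\dots,\pi_r$ have been constructed. The rotations of the
$i$th block act trivially on~$\cS_i$. So \eqref{Goal} depends only on the number
$x_J$ of occurrences of each letter $J$ in $\pi_i$. It says that $x=(x_J)$ lies
in
\[
  \cX=\Bigl\{x\in\RR^{\cJ_i}\Bigm|\sum_Jx_J\,\rho_{i,J}\,b'_J=0\Bigr\}.
\]

The space $\cX$ is defined over~$\QQ$. Indeed, it is cut out by the Fourier
coefficients of the forms
\[
  \sum_Jx_J\,\Theta(\lambda_{1,J_1},\dots,\lambda_{i-1,J_{i-1}},
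     \lambda_{i,J},\pi_{i+1},\dots,\pi_r)(P),
\]
where $P\in\cH_i$ is homogeneous with rational coefficients. All the walks here
start at~$o$. By Proposition~\ref{Union}, the lattices involved lie in $V$, so
these linear equations have rational coefficients.

Give $\cW_i$ the norm $\|\cdot\|_1$ attached to its basis. For $\epsilon$ small,
\eqref{Close} gives $\|b'_J-b_{i,J}\|_1\le\frac12$. This implies:
\begin{enumerate}
\item[$(*)$] every $w\in\cW_i$ is a combination of the $b'_J$, $J\in\cT_i$, with
  nonnegative coefficients of sum at most $2\|w\|_1$.
\end{enumerate}
To see this, write $w$ as a nonnegative combination of the $b_{i,J}$ with
coefficients of sum $\|w\|_1$. Replacing $b_{i,J}$ by $b'_J$ leaves a remainder
of norm at most $\frac12\|w\|_1$, and we iterate.

Applying $(*)$ to $w=-\sum_J\rho_{i,J}b'_J$, we see that $\cX$ contains a vector
whose coordinates are all positive. Also, $\cX\cap\ZZ^{\cJ_i}$ is a lattice
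in~$\cX$. Hence there is a constant $C_1$, which may depend on $\epsilon$, with
the following property: for every $x'\in\cX$ there is
$x''\in\cX\cap\ZZ^{\cJ_i}$ with $x'_J\le x''_J\le x'_J+C_1$ for all~$J$.

Take a long word $\pi'$ in the letters of $\cN$, with
$\mathrm{dist}(g_j,1)<\epsilon$ for all $j$, and let $x$ count its letters.
Since $b_{i,J}=0$ for $J\in\cN$, \eqref{Close} gives
$\|\sum_Jx_J\rho_{i,J}b'_J\|_1=O(\epsilon)\rho(\pi')$. By $(*)$, there is
$x'\in\cX$ with
\[
  x'_J\ge x_J\quad\text{for all }J,\qquad
  \sum_J(x'_J-x_J)\rho_{i,J}=O(\epsilon)\rho(\pi').
\]
Let $x''$ be an integral point as above. Define $\pi_i$ by appending to $\pi'$
each letter $J$ exactly $x''_J-x_J$ times, in any order. Then \eqref{Goal}
holds. The appended letters have weight at most
$O(\epsilon)\rho(\pi')+C_1\sum_J\rho_{i,J}$, and $C_1$ does not depend
on~$\pi'$. So $\pi_i$ is steady if $\pi'$ is long enough. The induction has only
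$r$ steps, so the implied constants remain independent of~$\epsilon$.

\smallskip
\emph{Step 4: conclusion.}
For $j<i$, the measure $\pi_j$ is a sum of translates of the loops
$\lambda_{j,J}$. Since $\cS_i$ is stable under $G(\RR)^r$, it follows from
\eqref{Equivariance} and \eqref{Goal} that $\Theta_i(\pi_1,\dots,\pi_r)=0$ for
$1\le i\le r$. For $\epsilon$ small enough, \eqref{CloseZero} gives the required
inequality.
\end{proof}

\section{Proof of Theorem B}\label{SectProof}

For a cusp form $F$ of weight $\kappa$ for $\Gamma_0(N)$, define $\beta_m(F)$ by
\[
  Nz^{-\kappa}F(-1/z)=\sum_{m\ge1}\beta_m(F)\exp(2\pi imz/N).
\]
By Poisson summation (see \cite[\S4]{Pache}), we have
$Nz^{-\kappa}\Theta_{E(y),P}(-1/z)=\Theta_{E(y)^\sharp,P}(z)$ for $P\in\Har k$.

For each $k\notin T$, choose a cusp form $F_k$ of weight $\kappa$ for
$\SL(\ZZ)$, with real coefficients and with first coefficient~$1$.
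This is possible because $\kappa\ge18$. The form $F_k(Nz)$ lies in $\cC_k$, and
$\beta_1$ takes on it the value $N^{1-\kappa}\ne0$. So we can choose
$S_0\in\cS_0$ and polynomials $P_k\in\Har k$ such that
$\beta_1(S_0(P_k))\ne0$ for every $k\notin T$.

Apply Proposition~\ref{Exact} with $\eta$ small, and write
$S=\Theta(\pi_1,\dots,\pi_r)$. Then $S$ vanishes on $\Har k$ for $k\in T$, and
$\beta_1(S(P_k))\ne0$ for $k\notin T$. Let $L\subseteq V$ be the lattice attached
to $\pi_1,\dots,\pi_r$ by Proposition~\ref{Union}. For $m$ prime to $N$ and
$P\in\Har k$, that proposition gives
\[
  \sum_{x\in L_{2m/N}}P(x)=\beta_m\bigl(S(P)\bigr).
\]
Hence $L_{2m/N}$ satisfies $(C_k)$ for all $k\in T$, and $L_{2/N}$ satisfies
$(C_k)$ for no $k\notin T$.

Since the walks start at $o$, the shell $L_{2m/N}$ contains
$(E^\sharp)_{2m/N}$. The form $NQ$ is integer-valued on $E^\sharp$, and it
contains a hyperbolic plane over every~$\ZZ_p$. So it represents every integer
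primitively over every~$\ZZ_p$. A positive definite integral form in at least
four variables represents all sufficiently large integers that it represents
primitively over every $\ZZ_p$ \cite[Chap.~11]{Cassels}. Thus $L_{2m/N}$ is
nonempty for all large $m$ prime to~$N$.

Finally, choose a positive multiple $C$ of $N$ such that $CQ$ is integer-valued
on~$L$. The lattice $\Lambda=\sqrt C\,L$ is even of rank $8r$. With $A=2C/N$, we
have $\Lambda_{Am}=\sqrt C\,L_{2m/N}$. This proves Theorem~B, and therefore
Theorem~A. \qed

\end{document}
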